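\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cala}{{\cal A}}
\newcommand{\calg}{{\cal G}}
\newcommand{\caln}{{\cal N}}
\newcommand{\calr}{{\cal R}}
\newcommand{\calv}{{\cal V}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{20mm}
\begin{center}
{\Large \bf Stability of the false vacuum on a circle\\[2mm]
up to an entropy threshold}

\vspace{20mm}
{\bf Abstract}
\end{center}

We study the real-time evolution of the false vacuum in the renormalized
$\Phi^4$ theory with an asymmetric double well on a circle of radius $a$.
All modes are retained and no Hartree approximation is made. We prove that
for large values of the semiclassical parameter $\beta\sim1/\hbar$
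tunneling can occur {\em only} on a set of resonant couplings. Outside this
set the Hamiltonian has an exact eigenstate close to the false vacuum, and
the survival probability stays close to one {\em for all times}. The
measure of the resonant set is at most $\exp[-(\beta B-\Sigma)/2+o(\beta)]$,
where $\beta B$ is the bounce action and $\Sigma$ is the Cardy entropy
belonging to the energy released in the transition. It remains
exponentially small up to an explicit radius $a_c\propto\sqrt\beta$, which
is parametrically larger than the critical bubble. Thus the generic false
vacuum is stable even in spaces that can accommodate many such bubbles.
We do not prove that it decays for $a>a_c$.
\end{titlepage}

\setcounter{page}{2}
\section{Introduction}

In infinite space a false vacuum decays by bubble nucleation, at a rate
governed by the action of the bounce \cite{Coleman}. In a compact space
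the spectrum is discrete, and the existence of a bounce does not tell us
whether the transition will ever take place. This is familiar from quantum
mechanics, where a particle leaves the upper well of an asymmetric
potential only if its energy nearly coincides with a level of the lower
well \cite{Nieto}. Mathematical treatments of this sensitivity go back to
Refs.~\cite{JMS,HS}, and its origin in the path integral has recently been
traced to complex bounces \cite{Durakovic}.

Baacke and Kevlishvili \cite{BK} investigated the same question for a
scalar field on a circle. They solved the time-dependent Hartree-Fock
equations numerically, with Gaussian wave functions for the nonzero modes,
and found that tunneling generally proceeds through resonances as the
radius $a$ is varied. Their simulations cover finite times. They regarded
their analysis as unreliable for $a\gg1$, where they expected local bounces
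to take over. The real-time evolution has since been computed by
Hamiltonian truncation \cite{Takacs}, and the bounces of a compact space
have been studied in Ref.~\cite{Hassan}.

A field theory has exponentially many levels in the true vacuum at the
energy of the false one, so it is not obvious that the resonances remain
separated. Shlaer \cite{Shlaer} argued heuristically that the generic decay
probability is of the order of the density of accessible states times the
exponential of minus the bounce action. He concluded that there should be
a sharp transition from stability to metastability as the volume grows.
The criterion that we establish below is the stability half of this
picture.

Rigorous results are available for related questions. Aida \cite{Aida}
estimated the level splitting of spatially cut-off $P(\phi)_2$ Hamiltonians
with a symmetric double well, using an Agmon distance in field space. Yin,
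Surace and Lucas \cite{YSL} proved long but finite lower bounds on the
lifetime of false vacua in lattice models. Yin, Nandkishore and Lucas
\cite{YNL} proved that eigenstates are confined to single wells in spin
models built from error-correcting codes, by comparing tunneling amplitudes
with randomly detuned level spacings. In those models the energy barriers
are extensive, whereas here the barrier is that of a single bubble. We know
of no earlier proof that a false vacuum of an interacting continuum field
theory survives for all times.

Here we give such a proof for the model of Ref.~\cite{BK}. Let $\beta$ be
the inverse loop expansion parameter, $\beta\Delta$ the difference of the
vacuum energy densities and $\beta B$ the bounce action. We show that for
large $\beta$ the false vacuum survives forever unless the shape parameter
of the potential lies in a set whose measure is, to exponential accuracy,
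at most
\be\label{intro1}
e^{-(\beta B-\Sigma)/2}\;,\qquad
\Sigma=2\pi a\sqrt{2\pi\beta\Delta/3}\;.
\ee
The estimate is uniform for radii of order $\sqrt\beta$. With Coleman's
infinite-volume action $\beta B_\infty$ it is exponentially small below
\be\label{ac}
a_c=\frac{B_\infty}{2\pi}\sqrt{\frac{3\beta}{2\pi\Delta}}\;.
\ee
The precise statements are given in Sec.~\ref{statement}.

We proceed as follows: in Sec.~\ref{model} we define the Hamiltonian and
collect the standard estimates that we need; in Sec.~\ref{renorm} we bound
the renormalized interaction by a classical potential; the barrier of this
potential is related to the bounce in Sec.~\ref{barrier}; the false vacuum
state is constructed in Sec.~\ref{state}; the results are stated and proved
in Sec.~\ref{results}; Sec.~\ref{outlook} contains our conclusions and the
questions that remain open.

\section{The model}
\label{model}

We consider a real field on a circle of length $L=2\pi a$, with the
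potential $U(\Phi)=\frac12m^2\Phi^2-\eta\Phi^3+\frac\lambda8\Phi^4$, and set
$m=1$. As in Ref.~\cite{BK} we use the parameters $\beta=1/4\eta^2$ and
$\alpha=\lambda\beta$. With $\Phi=\sqrt\beta\,\phi$ we have
$U=\beta U_\alpha(\phi)$, where
\be
U_\alpha(y)=\frac12y^2-\frac12y^3+\frac\alpha8y^4\;,\qquad
\Delta(\alpha)=-\min_yU_\alpha(y)\;.
\ee
For $0<\alpha<1$ the minimum at the origin is a false vacuum and
$\Delta>0$. For $\alpha\ge1$ we have $\Delta=0$.

Throughout we fix $a_0,\ell>0$ and assume that $\beta$ is large and
\be\label{range}
2\pi a_0\le L\le\ell\sqrt\beta\;.
\ee
The letters $c,C$ denote positive constants that may depend on the
parameters declared as fixed. These constants, and all terms $o(1)$ for
$\beta\to\infty$, are uniform in the range \eqref{range} and for $\alpha$
in the compact set under consideration.

Let $\chi_k$, $k\in\mathbb Z/a$, be the coefficients of $\Phi$ in the real
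orthonormal Fourier basis. The free Hamiltonian is
\be
H_0=\sum_kh_k\;,\qquad
h_k=\frac12\Big(-\frac{\partial^2}{\partial\chi_k^2}
+\omega_k^2\chi_k^2-\omega_k\Big)\;,\qquad\omega_k^2=1+k^2\;.
\ee
Its ground state $\Omega$ is our initial state. It agrees with the one of
Ref.~\cite{BK}, except for the self-consistent mass shift used there. We
divide all wave functionals by $\Omega$. The Hilbert space then is the
$L^2$ space of the Gaussian measure in which the $\chi_k$ are independent
with variances $1/2\omega_k$. We write $\langle\cdot\rangle$, $\Pr$ and
$\|\cdot\|_q$ for averages, probabilities and $L^q$ norms in this measure,
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of states,
and $P$ for the projector onto $\Omega$. Note that $H_0\ge1-P$.

Let $\phi_\Lambda$ contain the modes $|k|\le\Lambda$, where $\Lambda\ge2$.
The interaction is $V=\lim_{\Lambda\to\infty}V_\Lambda$, with
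\be
V_\Lambda=\beta\int_0^Ldx\Big[-\frac12(\phi_\Lambda^3-3\sigma_\Lambda\phi_\Lambda)
+\frac\alpha8(\phi_\Lambda^4-6\sigma_\Lambda\phi_\Lambda^2+3\sigma_\Lambda^2)\Big]
\ee
and $\sigma_\Lambda=\langle\phi_\Lambda(x)^2\rangle-\sigma_*/\beta$. Here
$\sigma_*$ is any fixed bounded continuous function of $a\ge a_0$. This
includes normal ordering on the circle, $\sigma_*=0$, as well as the
subtraction of the infinite-volume tadpole. We have
$|\sigma_\Lambda|\le C\beta^{-1}\ln\Lambda$.

We use the following standard facts \cite{SHK,Simon,Gross}. A polynomial
$X$ of degree $n$ in the Gaussian variables satisfies
$\|X\|_q\le q^{n/2}\|X\|_2$ for $q\ge2$. For real $X\in L^2$ one has the
Nelson-Glimm-Segal bound
\be\label{NGS}
H_0+X\ge-\tfrac12\ln\langle e^{-2X}\rangle\;.
\ee
For $\alpha>0$ the form sum $H(\alpha)=H_0+V$ is self-adjoint and bounded
below, has a compact resolvent and a nondegenerate ground state, and is the
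strong resolvent limit of $H_0+V_\Lambda$. The bounded functions in the form
domain of $H_0$ are a form core. Operator inequalities will be understood
in the sense of forms.

The Hamiltonian is linear in $\alpha$; we put $W=\partial H/\partial\alpha$.
By linearity and semiboundedness the form norms for different $\alpha>0$
are equivalent, and $W$ is bounded with respect to them. Hence $H(\alpha)$
extends to $\re\alpha>0$ as a holomorphic family of type (B) with compact
resolvent \cite{Kato}. For a real bounded Lipschitz function $\zeta$ of
finitely many $\chi_k$ the product rule gives the localization formula
\be\label{IMS}
\re(\zeta^2u,H(\alpha)u)=(\zeta u,H(\re\alpha)\zeta u)
-\tfrac12(u,|\nabla_\chi\zeta|^2u)\;.
\ee

We also need the dependence of the moments of $V$ on the volume. For
$1\le n\le4$ the variance of $\int dx:\!\Phi^n\!:$ is
$n!\,L^{2-n}\sum\prod_i(2\omega_{k_i})^{-1}$, summed over
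$k_1+\dots+k_n=0$. By Young's convolution inequality with the exponent
$n/(n-1)$ it is at most $CL$, and the terms with some $|k_i|>\Lambda$
contribute at most $CL\Lambda^{-1/4}$. The cubic and quartic terms of $V$
carry the factors $\beta^{-1/2}$ and $\beta^{-1}$, so that
\be\label{moments}
|\langle V\rangle|\le C\frac L\beta\;,\qquad
\|V\|_q\le C\Big(q^{3/2}\sqrt{\frac L\beta}+q^2\frac L\beta\Big)\;,
\ee
and $\|V-V_\Lambda\|_q\le q^2\Lambda^{-1/8}$. Markov's inequality with
$q^2=s\Lambda^{1/8}/e$ turns the last bound into
\be\label{tail}
\Pr(|V-V_\Lambda|>s)\le C\exp\big[-c\,(s\Lambda^{1/8})^{1/2}\big]\;.
\ee

\section{Renormalization}
\label{renorm}

The renormalized interaction is not bounded below as a function of the
field. We first show that it may nevertheless be replaced, in lower bounds,
by a classical potential. The method is Nelson's \cite{Simon}; the use of
\eqref{NGS} for semiclassical lower bounds follows Aida \cite{Aida}.

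We fix $0<\alpha_0\le1$ and a small $\delta>0$, and put $\mu=1-4\delta$ and
$\Delta_0=\Delta(\alpha_0)$. We let $\alpha$ vary in a fixed compact
interval $J\subset(\alpha_0/\mu,\infty)$. With $y_+=\max(y,0)$ we define
\be
p(y)=\Big(\frac12y^3-\frac{\alpha_0}{8\mu}y^4\Big)_+\;.
\ee
This function is bounded and vanishes outside $0<y<4\mu/\alpha_0$. It obeys
\begin{align}
\tfrac\mu2y^2-p(y)&=\mu^3U_{\alpha_0}(y/\mu)
&&\mbox{for }0\le y\le4\mu/\alpha_0\;,\label{pscale}\\
\tfrac\mu2y^2-p(y)&\ge-\Delta_0&&\mbox{for all }y\;.\label{plow}
\end{align}
Since $|p'(y)|\le C|y|$ and $p(y)\le C\min(|y|^3,y^2)$, there are constants
$C_1,C_2$ such that for all real $w,v$ and all $r>0$
\begin{align}
p(w+v)&\le p(w)+\tfrac\delta2w^2+C_1v^2\;,\label{p1}\\
p(w+v)&\le C_2\big[\,|w|^3+r^3+(|v|-r)_+^2\big]\;.\label{p2}
\end{align}

The excess $\frac18(\alpha-\alpha_0/\mu)\phi^4$ of the quartic term absorbs
the counterterms up to a constant. For any cutoff $\Lambda'$ we obtain
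\be\label{cutlow}
V_{\Lambda'}\ge-\beta\int dx\,p(\phi_{\Lambda'})
-C\beta L\big(|\sigma_{\Lambda'}|^{4/3}+\sigma_{\Lambda'}^2\big)\;.
\ee
From now on $\Lambda=\beta^{32}$. For this cutoff the last term is smaller
than $\beta^{1/4}$. We claim that
\be\label{Vlow}
V\ge-\beta\int dx\,p(\phi_\Lambda)-\beta^{1/4}-Z\;,\qquad
\Pr(Z>s)\le Ce^{-c\beta s}\;,
\ee
where $Z$ is the smallest nonnegative function for which the first
inequality holds. Indeed $Z\le|V-V_\Lambda|$, so for $s\le\beta^2$ the
claim follows from \eqref{tail}. For $s>\beta^2$ we use $Z\le(-V)_+$ and
take $\Lambda'=e^{\sqrt s}$. Then \eqref{cutlow} gives
$V_{\Lambda'}\ge-CL(\beta+s/\beta)\ge-s/2$. So $Z>s$ requires
$|V-V_{\Lambda'}|>s/2$, and by \eqref{tail} this has a probability below
$Ce^{-\beta s}$.

By \eqref{NGS} and \eqref{Vlow} we have
$\delta H_0-Z\ge-\frac\delta2\ln\langle e^{2Z/\delta}\rangle\ge-1$, and
therefore
\be\label{Hlow1}
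H\ge(1-\delta)H_0-\beta\int dx\,p(\phi_\Lambda)-2\beta^{1/4}\;.
\ee

Next we eliminate the high momenta. We fix $K$ so large that
$(1-\delta)K^2\ge2C_1$ and $K\ge20C_2$. We split $\phi_\Lambda=w+v$, where
$w$ contains the modes $|k|\le K$, and write $|w|_0^2=\int dx\,w^2$ and
$|w|_1^2=\int dx\,(w'^2+w^2)$. For $0\le M\le\omega_k$ the operator
$h_k-\frac12M^2\chi_k^2$ describes an oscillator of frequency
$(\omega_k^2-M^2)^{1/2}$, so that
\be\label{osc}
h_k-\tfrac12M^2\chi_k^2\ge
\tfrac12\Big(\sqrt{\omega_k^2-M^2}-\omega_k\Big)\ge-\frac{M^2}{2\omega_k}\;.
\ee
We take $M=\omega_k$ for $|k|\le K$ and $M=K$ for $K<|k|\le\Lambda$. Summing
over $k$ yields $H_0\ge\frac\beta2(|w|_1^2+K^2|v|_0^2)-CL\ln\beta$. Together
with \eqref{p1} and \eqref{Hlow1} this gives
\be\label{Hlow2}
H\ge\beta\,\calv(w)+\delta\beta|w|_1^2-C\sqrt\beta\ln\beta\;,
\ee
with the classical potential
\be
\calv(w)=\frac\mu2|w|_1^2-\int dx\,p(w)\ \ge\ -\Delta_0L\;.
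\ee

\section{The potential barrier}
\label{barrier}

\subsection{The bounce action}

For $\alpha<1$ consider the Euclidean action
$S_\alpha[\phi]=\int(\frac12|\nabla\phi|^2+U_\alpha(\phi))$ on the cylinder
$\mathbb R\times S_1$. We define the bounce action by the usual mountain
pass prescription,
\be\label{Bdef}
B(\alpha,a)=\inf_{\rm paths}\ \max_{\phi\in{\rm path}}S_\alpha[\phi]\;.
\ee
The infimum is over continuous paths in the Sobolev space $H^1$ that lead
from $\phi=0$ to a configuration of negative action. No symmetry is
imposed, so homogeneous and local bounces are both included.

At fixed $\alpha$ we have
\be\label{Bbounds}
0<B_-\le B(\alpha,a)\le B_+<\infty\qquad\mbox{for all }a\ge a_0\;.
\ee
The lower bound follows from the Gagliardo-Nirenberg inequality
\be\label{GN}
\int|\phi|^3\le C\|\phi\|_{H^1}\int\phi^2\;,
\ee
which is uniform in $a\ge a_0$ and implies
$S_\alpha\ge\frac14\|\phi\|^2_{H^1}$ in a fixed ball around the origin. For
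the upper bound one takes the straight path to a fixed configuration of
negative action, of compact support for large $a$ and independent of $x$
otherwise.

In the plane we define
\be\label{Binf}
B_\infty(\alpha)=\inf\Big\{\frac12\int|\nabla\phi|^2\;:\;
0\ne\phi\in H^1(\mathbb R^2),\ \int U_\alpha(\phi)\le0\Big\}\;.
\ee
This is the action of Coleman's bounce, the nontrivial solution of least
action \cite{BGK,JT}. It is positive and nondecreasing in $\alpha$. We will
need that
\be\label{largeL}
\liminf_{a\to\infty}B(\alpha_1,a)\ge B_\infty(\alpha_0)
\qquad\mbox{for }\alpha_0<\alpha_1<1\;.
\ee

To see this let $\alpha_0/\alpha_1<\kappa<1$, $\theta=(1-\kappa)/4$ and
$\calg[\phi]=\int(U_{\alpha_1}(\phi)-\theta\phi^2)$. By \eqref{GN},
$\calg>0$ for small nonzero $\phi$, while $\calg<0$ at the end of any path
in \eqref{Bdef}. So each path contains a $\phi\neq0$ with $\calg[\phi]=0$.
For this configuration
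\be
S_{\alpha_1}[\phi]=\int\Big(\frac12|\nabla\phi|^2+\theta\phi^2\Big)\;,
\qquad\int\phi^4\le\frac{16}{\alpha_1^2}\int\phi^2\;,
\ee
the second relation following from $\calg=0$ and the Schwarz inequality.
By averaging over $x_0$ we find a strip $|x-x_0|\le1$ that carries at most
a fraction $6/L$ of each of the integrals $\int(\phi^2+\phi^4)$ and
$\int(|\nabla\phi|^2+\phi^2)$. We multiply $\phi$ by $\min(1,|x-x_0|)$, cut
the cylinder at $x_0$ and extend the result by zero. This gives a function
$\tilde\phi$ in the plane with
\begin{align}
\frac12\int|\nabla\tilde\phi|^2&\le
\Big(1+\frac C{\theta L}\Big)S_{\alpha_1}[\phi]\;,\\
\int\big(U_{\alpha_1}(\tilde\phi)-2\theta\tilde\phi^2\big)&\le
-\Big(\theta-\frac CL\Big)\int\phi^2\;.
\end{align}
The last expression is negative for large $L$. Since
$U_{\alpha_1}(y)-2\theta y^2=\kappa^3U_{\kappa\alpha_1}(y/\kappa)$, the
function $\tilde\phi/\kappa$ is admissible in \eqref{Binf} with the
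parameter $\kappa\alpha_1$. Hence
$\frac12\int|\nabla\tilde\phi|^2\ge\kappa^2B_\infty(\alpha_0)$. Letting
first $a\to\infty$ and then $\kappa\to1$ we obtain \eqref{largeL}.

\subsection{The distance through the barrier}

Let $\alpha_0<1$ and $d=\frac12\mu^3B(\alpha_0,a)$. On the
finite-dimensional space of the fields $w$ we introduce the truncated Agmon
distance \cite{Agmon}
\be
\rho(w)=\min\Big\{d,\ \inf\int\sqrt{2\calv_+}\;|dw|_0\Big\}\;,
\ee
where the infimum is over polygons from $0$ to $w$. As $\calv\to\infty$ at
infinity, $\rho$ equals $d$ outside a bounded set. It is Lipschitz and
satisfies
\be\label{eikonal}
\tfrac12|\nabla\rho|_0^2\le\calv_+\ \mbox{ almost everywhere}\;,\qquad
\rho(w)\le\tfrac12|w|_1^2\;,
\ee
the second bound coming from the straight path.

The essential property is that the region $\rho<d$ does not reach beyond
the barrier:
\be\label{noexit}
\rho(w)<d\quad\Longrightarrow\quad\calv(w)\ge0\;.
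\ee
Suppose that a polygon of length less than $d$ ends at a point with
$\calv<0$. We traverse it as $w(\tau)$, starting at $\tau=0$, with
$\frac12|\dot w|_0^2=\calv_++\theta$ and a small $\theta>0$. This takes a
finite time. We continue $w(\tau)$ by constants before and afterwards, and
set $\phi_s(\tau,x)=w(s-|\tau|,x)$ for $s\ge0$. This is a continuous path
in $H^1$ starting at $0$. Along it
\be\label{pathaction}
\int d\tau\Big(\frac12|\dot\phi_s|_0^2+\calv(\phi_s)\Big)
\le2\int\sqrt{2(\calv_++\theta)}\;|dw|_0<2d\;,
\ee
and the left hand side tends to $-\infty$ as $s\to\infty$. Let $\bar\phi_s$
be $\phi_s$ with its values truncated to $[0,4\mu/\alpha_0]$. Truncation is
continuous in $H^1$, leaves $p(\phi_s)$ unchanged and does not increase the
quadratic terms. By \eqref{pscale} the left hand side of \eqref{pathaction}
is thus at least $\mu^3S_{\alpha_0}[\bar\phi_s/\mu]$. So $\bar\phi_s/\mu$
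reaches negative action with a maximum below $B(\alpha_0,a)$, in
contradiction to \eqref{Bdef}. This proves \eqref{noexit}.

We now fill up the true vacuum by a bounded potential $\Theta$, and define
a weight $F$:
\be
\Theta=\beta\Delta_0L\;{\bf1}_{\{\rho=d\}}\;,\qquad F=\beta\rho(w)\;.
\ee
Both are independent of $\alpha\in J$. We have
$|\nabla_\chi F|^2=\beta|\nabla\rho|_0^2$, which vanishes almost everywhere
on the set $\rho=d$. Thus \eqref{Hlow2}, \eqref{eikonal} and \eqref{noexit}
imply
\be\label{Hlow3}
H+\Theta-\tfrac12|\nabla_\chi F|^2\ge
\delta\beta|w|_1^2-C\sqrt\beta\ln\beta\;.
\ee
For $\alpha_0=1$ we have $\calv\ge0$ everywhere, and \eqref{Hlow3} holds
with $\Theta=F=0$.

\section{The false vacuum state}
\label{state}

\subsection{The gap}

The error in \eqref{Hlow3} is much larger than the particle mass, so close
to $w=0$ we need a finer estimate. We will show that
\be\label{gap}
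H+\Theta\ge\tfrac12(1-P)-o(1)\;.
\ee
Let $r=\beta^{-2/5}$ and let $\caln$ be the set $|w|_1^2\le2r$. The main
step is the bound
\be\label{innertail}
\Pr(\caln\mbox{ and }V<-s)\le2e^{-5s}\qquad\mbox{for }s\ge1\;.
\ee

For $s\le\beta^{9/20}$ we use \eqref{moments} with $q=5s$. It gives
$\|V\|_q\le C\beta^{-1/40}s\le s/e$, and \eqref{innertail} follows from
Markov's inequality.

For $s>\beta^{9/20}$ we use \eqref{p2} and \eqref{Vlow}. On $\caln$ the
Sobolev inequality gives $\sup_x|w|\le C\sqrt r$, so that
$\beta\int|w|^3\le C\beta^{2/5}$. Also $\beta Lr^3\le C\beta^{3/10}$. Hence
on $\caln$
\be
-V\le C\beta^{2/5}+C_2Y^2+Z\;,\qquad Y^2=\beta\int dx\,(|v|-r)_+^2\;.
\ee
The Gaussian variable $v(x)$ has a variance of at most
$C\beta^{-1}\ln\beta$, which is smaller than $r^2$ by a power of $\beta$.
Therefore $\langle Y\rangle\le1$. Moreover $Y$ is a Lipschitz function,
with constant $1$, of the $\chi_k$ with $K<|k|\le\Lambda$, whose variances
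are below $1/2K$. Gaussian concentration \cite{Ledoux} then gives
$\Pr(Y>1+y)\le e^{-Ky^2}$ for $y>0$. Now $V<-s$ requires $Z>s/3$ or
$C_2Y^2>s/3$. The first event has a probability below $e^{-5s}$ by
\eqref{Vlow}, the second a probability below $e^{-Ks/4C_2}\le e^{-5s}$.
This proves \eqref{innertail}.

Since $\|V\|_2\to0$, Eq.~\eqref{innertail} and dominated convergence give
\be
\langle e^{-4V{\bf1}_\caln}\rangle\le
1+4\int_0^\infty ds\,e^{4s}\Pr(\caln\mbox{ and }V<-s)=1+o(1)\;.
\ee
By \eqref{NGS} we conclude that $H\ge\frac12H_0-o(1)\ge\frac12(1-P)-o(1)$
on states supported in $\caln$. On states supported in $|w|_1^2\ge r$ we
have $H+\Theta\ge1$ by \eqref{Hlow3}, because $\beta r=\beta^{3/5}$.

To combine the two regions we take smooth functions $\zeta_1,\zeta_2$ of
$|w|_1^2/r$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ for
$|w|_1^2\le r$ and $\zeta_1=0$ outside $\caln$. Then
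$|\nabla_\chi\zeta_i|^2\le C/\beta r=o(1)$, and \eqref{IMS} yields, for
normalized $u$,
\be
(u,(H+\Theta)u)\ge\tfrac12-\tfrac12|(\zeta_1\Omega,u)|^2-o(1)\;.
\ee
Finally $\beta|w|_1^2$ is a sum of at most $CL$ squares of independent
Gaussian variables of bounded variance, so that
\be\label{wtail}
\Pr(|w|_1^2\ge r)\le e^{CL-c\beta r}\le\exp(-\tfrac c2\beta^{3/5})\;.
\ee
Thus $\|\zeta_1\Omega-\Omega\|=o(1)$, and \eqref{gap} follows.

Taking $\alpha_0=1$ we see that for any fixed $\alpha>1$ the bound
\eqref{gap} holds with $\Theta=0$. In particular
\be\label{Tpos}
T\equiv H(2)+P\ge\tfrac25\;.
\ee

\subsection{The dressed state and its leakage}

From here on $\alpha_0<1$. We construct the ground state of $H+\Theta$ and
continue it to complex $\alpha$ with $\re\alpha\in J$, $|\im\alpha|\le1$.
Put $Q=1-P$ and $b(\alpha)=(H(\alpha)+\Theta)\Omega=(V+\Theta)\Omega$. On
the support of $\Theta$ we have $|w|_1^2\ge2d\ge r$. So \eqref{moments} and
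\eqref{wtail} show that $\|b\|^2$ and $|(\Omega,b)|$ are at most $CL/\beta$.
Let $D(\alpha)$ be the operator defined by restricting the form
$H(\alpha)+\Theta$ to the range of $Q$. Its real part is at least $2/5$ by
\eqref{gap}. The equation
\be
E=(\Omega,b(\alpha))-\big(b(\bar\alpha),(D(\alpha)-E)^{-1}Qb(\alpha)\big)
\ee
has a right hand side that is analytic and $O(L/\beta)$ for $|E|\le1/5$. By
Rouch\'e's theorem it has exactly one solution $E(\alpha)$ in this disk.
The solution is analytic in $\alpha$ and real for real $\alpha$. The
analytic vector $f=\Omega-(D-E)^{-1}Qb$ then satisfies
\be\label{fprop}
(H+\Theta)f=Ef\;,\quad(\Omega,f)=1\;,\quad
\|f-\Omega\|^2+|E|\le CL/\beta\;.
\ee

The failure of $f$ to be an eigenstate of $H$ is measured by $g=\Theta f$.
We apply \eqref{IMS} with $\zeta=e^F$ and $u=f$, and use \eqref{Hlow3}. For
$\psi=e^Ff$ we get
\be
\big(\psi,[\delta\beta|w|_1^2-C\sqrt\beta\ln\beta]\psi\big)\le0\;.
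\ee
As $\beta r\gg\sqrt\beta\ln\beta$, at least half of $\|\psi\|^2$ comes from
the region $|w|_1^2\le r$. There $F\le\beta r/2$ by \eqref{eikonal}. Hence
$\|\psi\|^2\le2e^{\beta r}\|f\|^2$. Since $F=\beta d$ on the support of
$\Theta$, we obtain for all the complex $\alpha$ considered
\be\label{leak}
\|g(\alpha)\|\le\gamma\equiv\exp(-\beta d+\beta^{3/5})\;.
\ee

\section{Results}
\label{results}

\subsection{Statement of the results}
\label{statement}

We characterize the evolution by the survival probability of the initial
state and, as in Ref.~\cite{BK}, by the expectation value of the zero mode
$\phi_0=L^{-1}\int dx\,\phi$. In our units the true vacuum lies at
$\phi_0>2$. We write $u_t=e^{-iHt}\Omega$ and
\be
\Sigma(\alpha)=L\sqrt{2\pi\beta\Delta(\alpha)/3}\;.
\ee

\medskip\noindent
{\bf Theorem.} {\em Fix $0<\alpha_0<1$, a compact interval
$I\subset(\alpha_0,2)$, and $a_0,\ell,\xi>0$. There are constants
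$C,\beta_0$ with the following property. For $\beta\ge\beta_0$ and every
$L$ in the range \eqref{range} there is a set $\calr\subset I$ of Lebesgue
measure
\be\label{main}
|\calr|\le\exp\Big\{-\frac12\big[\beta B(\alpha_0,a)-\Sigma(\alpha_0)\big]
+\xi\beta\Big\}
\ee
such that for $\alpha\in I\setminus\calr$ the Hamiltonian $H(\alpha)$ has
an eigenvector $\Psi$ with $\|\Psi-\Omega\|^2\le CL/\beta$. For these
$\alpha$ and all real $t$}
\be\label{survival}
|(\Omega,u_t)|^2\ge1-C\frac L\beta\;,\qquad
|(u_t,\phi_0u_t)|\le C\sqrt{\frac L\beta}\;.
\ee

\medskip
The interval $I$ may be short and arbitrarily close to $\alpha_0$, and
$L/\beta\le\ell/\sqrt\beta$ tends to zero. At fixed $a$ the entropy is only
of order $\sqrt\beta$, and the exponent in \eqref{main} is half the bounce
action. For a scan in the radius at fixed couplings, the setting of
Ref.~\cite{BK}, we have the following consequence.

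\medskip\noindent
{\bf Corollary.} {\em Fix $0<\alpha_0<1$, a compact interval
$I\subset(\alpha_0,1)$, $a_0>0$ and $0<\vartheta<1$. Let $a_c$ be given by
\eqref{ac} with $B_\infty(\alpha_0)$ and $\Delta(\alpha_0)$. There are
$c,C>0$ such that for large $\beta$ the following holds for all
$\alpha\in I$ outside a set of measure $e^{-c\beta}$: the radii
$a\in[a_0,\vartheta a_c]$ for which $|(\Omega,u_t)|^2$ ever falls below
$1-CL/\beta$ form a set of measure at most $e^{-c\beta}$.}

\medskip
In the proof we take $\delta$ so small that $\alpha_0/\mu<\min I$, and
choose $J$ with $I$ in its interior.

\subsection{The number of levels}

We insert \eqref{plow} into \eqref{Hlow1} and apply \eqref{osc} with
$M^2=\mu/(1-\delta)\le1-3\delta$ to the modes $|k|\le\Lambda$. The zero
point energies add up to $O(L\ln\beta)$, which is negligible compared to
$\delta\beta\Delta_0L$. Therefore
\be\label{Hlow4}
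H-1\ge(1-\delta)\tilde H_0-(1+\delta)\beta\Delta_0L\;,
\ee
where $\tilde H_0$ is a free Hamiltonian with ground state energy zero and
frequencies $\tilde\omega_k\ge\sqrt{k^2+3\delta}$. By the minimax principle
$H$ has no more eigenvalues below $1$ than $\tilde H_0$ has below
$E_*=\frac{1+\delta}{1-\delta}\beta\Delta_0L$. For any $\theta>0$ the
logarithm of this number is bounded by
\be
\theta E_*-\sum_k\ln(1-e^{-\theta\tilde\omega_k})\le
\theta E_*+\frac{\pi L}{6\theta}-\ln(1-e^{-\theta\sqrt{3\delta}})\;,
\ee
where we have estimated the sum over $k\neq0$ by an integral. We choose
$\theta^2=\pi L/6E_*$. It follows that for $\alpha\in J$ the number of
eigenvalues of $H$ below $1$ is at most $N$, with
\be\label{count}
\ln N=\sqrt{\frac{1+\delta}{1-\delta}}\;\Sigma(\alpha_0)+C\ln\beta\;.
\ee
Here $\Sigma$ is Cardy's entropy \cite{Cardy} for central charge $1$ at the
energy $\beta\Delta_0L$. The count includes all excitations of the nonzero
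modes.

\subsection{The width of the resonances}

We lift the false vacuum level by adding $P$, and consider
\be
A(\alpha)=H(\alpha)+P-E(\alpha)\;.
\ee
Resonances correspond to small eigenvalues of $A$. If we estimated the
coupling of each level by $\gamma$, we would get a total width $N\gamma$
and reach only the radius $a_c/2$. We will show that on average the levels
share the total strength $\gamma^2$, which gives $\sqrt N\gamma$. The
method is an adaptation of the Wegner estimate and of spectral averaging
from the theory of random operators \cite{Wegner,CH}.

These methods need a monotonic dependence on the parameter, while $W$ has
no definite sign. We obtain monotonicity by comparing with the theory at
$\alpha=2$, which has a single well. Let $z=1/(2-\alpha)$; it ranges over a
compact interval $I'\subset(\frac12,\infty)$. Since
$H(\alpha)=H(2)-(2-\alpha)W$, we have
\be
\cala(z)\equiv zA=zT-W-zE\;.
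\ee
The function $zE$ is analytic and $O(L/\beta)$ in a fixed complex
neighborhood of $I'$, and real on the real axis. By Cauchy's estimate its
derivative is also $O(L/\beta)$. So \eqref{Tpos} gives, with a fixed
$y_0>0$,
\begin{align}
\cala(z')-\cala(z)&\ge\tfrac13(z'-z)&&\mbox{for }z<z'\mbox{ in }I'\;,
\label{mono}\\
\im\cala(z)&\ge\tfrac13\,\im z&&\mbox{for }\re z\in I',\ 0\le\im z\le y_0\;.
\label{diss}
\end{align}

Let $0<s<1/4$. By \eqref{mono} and the minimax principle each ordered
eigenvalue of $\cala(z)$ increases with a slope of at least $1/3$. It lies
in $(-s,s)$ on a set of measure at most $6s$. Only the eigenvalues that are
below $s$ at the left end of $I'$ can contribute. There are at most $N$ of
them, because $P\ge0$ and $E+2s<1$. Hence $|\cala(z)|\ge s$ on a set
$I''\subset I'$ whose complement has measure at most $6Ns$.

For $0<y\le1$ we now consider
\be
X_y(z)=\big(g(\bar z),(\cala(z)+iy)^{-1}g(z)\big)\;.
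\ee
In the rectangle of \eqref{diss} the operator $\cala+iy$ is injective, and
hence invertible because its spectrum is discrete. So $X_y$ is analytic
there, and \eqref{leak} gives $|X_y|\le\gamma^2/(y+\frac13\im z)$. We deform
the integral of $X_y$ over $I'$ to the other three sides of the rectangle
and take the imaginary part. The result is
\be\label{average}
\int_{I'}dz\,\Big(g,\frac y{\cala^2+y^2}\,g\Big)\le C\gamma^2\ln\frac2y\;.
\ee
For real $x$ with $|x|\ge s$ one has
\be
\frac\pi{4|x|}\le\int_s^\infty\frac{dy}{x^2+y^2}
\le1+\int_s^1\frac{dy}{x^2+y^2}\;.
\ee
Dividing \eqref{average} by $y$ and integrating, we therefore find
\be
\int_{I''}dz\,(g,|\cala|^{-1}g)\le C\gamma^2\ln^2s\;.
\ee

We apply Markov's inequality and return to $A$ and $\alpha$; this only
changes constants, since $z$ and $dz/d\alpha$ are bounded above and below.
For $0<\epsilon\le1/\beta$ and small $s$ we obtain
\be\label{nonres}
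|A|\ge s\;,\qquad(g,|A|^{-1}g)\le\epsilon^2s
\ee
for all $\alpha\in I$ outside a set $\calr$ of measure at most
$C(Ns+\gamma^2\ln^2s/\epsilon^2s)$. If $\gamma\sqrt N\le\epsilon$ we choose
$s=\gamma/(\epsilon\sqrt N)$. Then $s\le1/N$, $|\ln s|\le C\beta$ and
$\gamma^2\le\epsilon^2s$, and we arrive at
\be\label{Rbound}
|\calr|\le C\beta^2\,\frac{\gamma\sqrt N}\epsilon\;.
\ee
If $\gamma\sqrt N>\epsilon$ we set $\calr=I$, and \eqref{Rbound} holds
trivially.

\subsection{The exact eigenstate}

Let $\alpha\notin\calr$. By \eqref{fprop} we have $Af=\Omega-g$, so that
\be
\Psi_0\equiv A^{-1}\Omega=f+A^{-1}g\;,\qquad
\|A^{-1}g\|^2\le s^{-1}(g,|A|^{-1}g)\le\epsilon^2\;.
\ee
For real $|\nu|\le s/2$ we define $G(\nu)=(\Omega,(A-\nu)^{-1}\Omega)$. At
$\nu=0$
\be
G(0)=1+(\Psi_0,g)=1+(f,g)+(g,A^{-1}g)\;.
\ee
Here $(f,g)=\|g\|^2/(\beta\Delta_0L)\le\gamma^2\le\epsilon^2s$, and thus
$|G(0)-1|\le2\epsilon^2s$ by \eqref{nonres}. On the other hand
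\be
G'(\nu)=\|(A-\nu)^{-1}\Omega\|^2\ge\tfrac49\|\Psi_0\|^2\ge\tfrac14\;.
\ee
So $G(\nu)=1$ for some $|\nu|\le8\epsilon^2s$. With this $\nu$ we put
$\Psi=(A-\nu)^{-1}\Omega$. Then $P\Psi=\Omega$, and the equation
$(A-\nu)\Psi=\Omega$ becomes
\be
H\Psi=(E+\nu)\Psi\;.
\ee
Moreover $\Psi-\Psi_0=\nu(A-\nu)^{-1}\Psi_0$ has a norm of at most
$16\epsilon^2\|\Psi_0\|$. Altogether
\be\label{close}
\|\Psi-f\|\le2\epsilon\;.
\ee

We now take $\epsilon=1/\beta$. Then \eqref{fprop} and \eqref{close} give
$\|\Psi-\Omega\|^2\le CL/\beta$. We insert \eqref{leak} and \eqref{count}
into \eqref{Rbound}. As $B\le B_+$ and $\Sigma\le C\beta$, with constants
independent of $\delta$, we obtain \eqref{main} by choosing first $\delta$
small and then $\beta_0$ large.

For the time evolution we note that
\be\label{evol}
\|u_t-e^{-i(E+\nu)t}\Omega\|\le2\|\Psi-\Omega\|\;.
\ee
This implies $|(\Omega,u_t)|\ge1-2\|\Psi-\Omega\|^2$, and hence the first
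bound in \eqref{survival}. For the second one we use
$\phi_0=\chi_0/\sqrt{\beta L}$ and $\tilde H_0\ge c\chi_0^2-\frac12$. By
\eqref{Hlow4} we have $\phi_0^2\le C+CH/(\beta L)$, so energy conservation
gives $\|\phi_0u_t\|\le C$. Therefore
\be
|(u_t,\phi_0u_t)|\le2\|\Psi-\Omega\|\,\|\phi_0u_t\|+\|\phi_0\Omega\|
\le C\sqrt{L/\beta}\;.
\ee
This completes the proof of the theorem.

The term $L/\beta$ only reflects the perturbative dressing of $\Omega$.
Since $\epsilon$ is free in \eqref{Rbound} and \eqref{close}, the dressed
state $f$ is stationary to exponential accuracy outside an exponentially
small set, whenever $\gamma\sqrt N$ is exponentially small.

The exceptional set cannot be dispensed with. Let $I$ contain $\alpha=1$ in
its interior, and consider the weight of $\Omega$ in the ground state of
$H$. At the right end of $I$ it tends to $1$, by \eqref{gap} with
$\Theta=0$ and $\langle V\rangle\to0$. At the left end a shifted Gaussian
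shows that the ground state energy is below $-c\beta L$; since
$\|H\Omega\|\to0$, the weight tends to $0$. The ground state is
nondegenerate and continuous in $\alpha$, so in between the weight takes
the value $1/2$. There the time average of the survival probability, which
is the sum of the squared weights of the eigenspaces, is at most $1/2$.

\subsection{The dependence on the radius}

To prove the corollary we apply the theorem with $\alpha_0$ replaced by
some $\alpha_1$ between $\alpha_0$ and $\min I$. For $a\le\vartheta a_c$ we
have
\be
\Sigma(\alpha_1)\le\Sigma(\alpha_0)\le\vartheta\beta B_\infty(\alpha_0)\;.
\ee
By \eqref{largeL} there is an $a_1$, independent of $\beta$, such that
$B(\alpha_1,a)\ge\frac12(1+\vartheta)B_\infty(\alpha_0)$ for $a\ge a_1$. For
$a\le a_1$ we have $B\ge B_-$ and $\Sigma=O(\sqrt\beta)$. With a small $\xi$
it follows that $|\calr|\le e^{-3c\beta}$ for every
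$a\in[a_0,\vartheta a_c]$.

The survival amplitude is continuous in $t$. It is also a Borel function of
$(\alpha,a)$, being the limit of the amplitudes with a cutoff. So the pairs
$(\alpha,a)$ for which the survival bound fails at some time form a
measurable set. By Fubini's theorem its area is at most
$a_ce^{-3c\beta}\le e^{-2c\beta}$. Markov's inequality in $\alpha$ now gives
the corollary.

As an illustration we evaluate $a_c$ in the thin-wall approximation,
$\alpha\to1$. The wall tension is $2/3$ and $\Delta\simeq2(1-\alpha)$, so
that $B_\infty\simeq2\pi/[9(1-\alpha)]$ and
\be
a_c\simeq\frac19\sqrt{\frac{3\beta}{4\pi}}\;(1-\alpha)^{-3/2}\;.
\ee
The radius of the critical bubble, $1/[3(1-\alpha)]$, does not grow with
$\beta$.

\section{Conclusions and outlook}
\label{outlook}

We have shown that at large $\beta$ the false vacuum of the $\Phi^4$ theory
on a circle can be left only at resonances, and we have bounded their total
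width. The resonant character of the transition, found numerically in
Ref.~\cite{BK}, is thus a property of the full renormalized theory and
holds for all times. The excitation of the nonzero modes does not destroy
it. These modes supply at most about $e^\Sigma$ final states, which have to
share a squared coupling of at most about $e^{-\beta B}$.

The resonant regime also extends much further than the region in which
tunneling is homogeneous. The appearance of local bounces, at radii
comparable to the critical bubble, only stops the growth of $B$ with the
volume. The generic false vacuum remains stable until the entropy catches
up with the bounce action, at a radius of order $\sqrt\beta$.

Our estimates go in one direction only. The golden rule argument of
Ref.~\cite{Shlaer} suggests that the generic false vacuum does decay for
$a>a_c$, so that \eqref{ac} would be the true threshold. We have not proved
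this; it would require information on how the coupling is distributed over
the highly excited levels of the true vacuum. For the same reason we have
not shown that every degeneracy produces a resonance. We have also not
computed $\beta_0$. Our results therefore make no statement about the
particular parameter sets of Ref.~\cite{BK}, or about the sliding observed
there at small $\beta$.

The argument of Sec.~\ref{results} needs only a count of the levels, a
bound on the leakage and a comparison theory with a single well. One may
hope to carry it over to compact spaces of higher dimension, where the main
obstacle is to find a substitute for the estimates of Sec.~\ref{renorm}.

\end{document}
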